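\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\def\CC{{\mathbb C}}\def\QQ{{\mathbb Q}}\def\ZZ{{\mathbb Z}}\def\RR{{\mathbb R}}
\def\HH{{\mathbb H}}\def\MM{{\mathbb M}}\def\Qbar{{\overline\QQ}}
\def\Fcal{{\mathcal F}}\def\Hcal{{\mathcal H}}\def\Ocal{{\mathcal O}}\def\Tcal{{\mathcal T}}
\def\gfrak{{\mathfrak g}}\def\hfrak{{\mathfrak h}}\def\mfrak{{\mathfrak m}}
\def\nfrak{{\mathfrak n}}\def\afrak{{\mathfrak a}}\def\bfrak{{\mathfrak b}}
\def\pt{{\scriptscriptstyle\bullet}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\cs}{cs}\DeclareMathOperator{\rig}{rig}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\ad}{ad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
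\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The algebra of characteristic forms]{The algebra of all characteristic forms for holomorphic families of local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a complex Lie group with Lie algebra $\gfrak$. Biswas and Looijenga attach to an invariant polynomial of degree $n$ on $\gfrak$ an $H^n(\Gamma,\CC)$-valued holomorphic $n$-form on the complex space $\Hom(\Gamma,G)$, naturally in the finitely generated group $\Gamma$. We prove that every natural form of this type comes from a unique invariant polynomial.

For reductive $G$ we determine the natural $H^q(\Gamma,\CC)$-valued $p$-forms for all $p$ and $q$. When $G$ is connected, their algebra is the tensor product of the invariant polynomials, an exterior algebra of nilpotent Chern--Simons functions, and the cohomology of the group of $\Qbar$-points of the adjoint group. In particular, they are all closed.
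\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a complex Lie group with Lie algebra $\gfrak$. The homomorphisms from a finitely generated group $\Gamma$ to $G$ are the points of a complex space $\Hom(\Gamma,G)$, which is in general not reduced. For a surface group, Goldman \cite{Go} obtained a closed $2$-form on it from an invariant quadratic form on $\gfrak$. Biswas and Looijenga \cite[Theorem 0.1]{BL} extend this to an algebra homomorphism $\Psi$ which takes any $\Phi\in\CC[\gfrak]^G$ of degree $n$ to a closed basic $n$-form with values in $H^n(\Gamma,\CC)$. Their forms are natural in $\Gamma$, and they pull back to the relative Chern--Weil forms of every holomorphic family of flat bundles. One may then ask which other forms are natural in this way. Our aim is to find them.

Let us call a \emph{characteristic form of type $(p,q)$} for $G$ a collection of linear maps
\[
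\theta_\Gamma\,:\,H_q(\Gamma,\QQ)\,\longrightarrow\,H^0(\Hom(\Gamma,G),\,\Omega^p),
\]
one for every finitely generated group $\Gamma$, such that for every homomorphism $\phi:\Gamma'\to\Gamma$ the form $\theta_\Gamma(\phi_*\alpha)$ is the pull-back of $\theta_{\Gamma'}(\alpha)$. We regard $\theta_\Gamma$ as a holomorphic $p$-form with values in $H^q(\Gamma,\CC)$. It is not required to be closed or $G$-invariant. The cup product makes these collections into a bigraded algebra $\Fcal(G)=\bigoplus_{p,q}\Fcal^{p,q}(G)$.

Suppose $G$ is connected and reductive. Let $\overline G=G/Z(G)$ be its adjoint group, taken with its split $\QQ$-structure, and let $\overline\gfrak$ be the Lie algebra of $\overline G$. In Section \ref{sect:construct} we define two algebra homomorphisms
\[
\cs\,:\,H^\pt(\overline\gfrak)\,\longrightarrow\,\Fcal^{0,\pt}(G),\qquad
\rig\,:\,H^\pt(\overline G(\Qbar),\CC)\,\longrightarrow\,\Fcal^{0,\pt}(G).
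\]
In positive degree the first gives nilpotent functions. The second gives locally constant ones.

\begin{theorem}\label{thm:main}
Let $G$ be a complex Lie group.
\begin{enumerate}
\item[(i)] We have $\Fcal^{p,q}(G)=0$ for $p>q$, and $\Psi:\CC[\gfrak]^G\to\bigoplus_{n\ge0}\Fcal^{n,n}(G)$ is an isomorphism.
\item[(ii)] If $G$ is connected and reductive, then $\Psi$, $\cs$ and $\rig$ define an isomorphism of bigraded algebras
\[
\CC[\gfrak]^G\otimes_\CC H^\pt(\overline\gfrak)\otimes_\CC H^\pt(\overline G(\Qbar),\CC)\,\xrightarrow{\ \cong\ }\,\Fcal(G).
\]
\item[(iii)] If $G$ is reductive with identity component $G^\circ$, then $\Fcal(G)=\Fcal(G^\circ)^{G/G^\circ}$, and every characteristic form for $G$ is closed and basic.
\end{enumerate}
\end{theorem}

Let us comment on this statement. Part (i) says that naturality alone characterizes the forms of \cite{BL}. The last factor in (ii) is known: by a theorem of Borel and Yang it is an inverse limit of exterior algebras on the Galois conjugates of the Borel classes. It follows for instance that a reductive group has no nonzero characteristic forms with $q-p\in\{1,2,4\}$. The theorem concerns the spaces $\Hom(\Gamma,G)$ with their nilpotents. Indeed, the positive-degree part of the middle factor vanishes on every reduced parameter space.

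Forms on representation varieties made from invariant polynomials also occur in Reznikov \cite[Appendix J]{Re}, and have a derived counterpart in \cite{PTVV}. Secondary invariants of families of flat bundles are studied in \cite{Iy,BCL,Th}. The ingredients of $\cs$ and $\rig$ are the classical ones of \cite{CherS,CheeS}. For a closed $3$-manifold, $\cs$ gives the Chern--Simons function on its own critical locus, less the critical value; such functions underlie Joyce's d-critical structures \cite{Jo}. What is new here is that these constructions produce everything, without relations.

The closest classification results that we know of are those of Freed and Hopkins \cite{FH}, on forms attached naturally to a connection, and of Bott \cite{Bo}, on $H^q(BG,\Omega^p)$. There the invariants are given locally or by cocycles. A characteristic form is only defined on cycles, and the difficulty in (ii) is to show that it nevertheless has a formula near each point.

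We do this by embedding Artin algebras in algebras whose higher Hochschild homology vanishes. In degree one this is a construction of Gabber, see \cite{MS}. Non-reduced algebras with vanishing cotangent complex were recently found in \cite{Qu}, in answer to a question of Bhatt. We need such an algebra to contain a prescribed Artin algebra, and we give a complete proof of that in Section \ref{sect:current}. The classification follows in Section \ref{sect:class}.

Homology of groups has rational coefficients unless others are indicated. We fix $\Qbar\subset\CC$.

\section{Construction of characteristic forms}\label{sect:construct}

\subsection{Formal properties}

For a complex space $S$, let $G(S)$ be the group of morphisms $S\to G$. The homology of a group is the direct limit of that of its finitely generated subgroups. So a characteristic form of type $(p,q)$ is the same as a system of linear maps $H_q(G(S))\to H^0(S,\Omega^p_S)$ natural in $S$. It is also the same as a homomorphism $\Hcal_q(G)\to\Omega^p$, where $\Hcal_q(G)$ is the sheaf on complex spaces associated with $S\mapsto H_q(G(S))$. By Krull's intersection theorem it is determined by the resulting maps $H_q(G(A))\to\Omega^p_{A/\CC}$, with $A$ a local Artin $\CC$-algebra.

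\begin{lemma}\label{lemma:formal}
Characteristic forms are basic. A surjection $\widetilde G\to G$ with finite kernel induces an isomorphism $\Fcal(G)\cong\Fcal(\widetilde G)$. If $G/G^\circ$ is finite, then $\Fcal(G)=\Fcal(G^\circ)^{G/G^\circ}$.
\end{lemma}

\begin{proof}
Inner automorphisms of $G(S)$ act trivially on its homology. Hence $\theta_\Gamma(\alpha)$ has the same pull-back under the action and the projection $G\times\Hom(\Gamma,G)\to\Hom(\Gamma,G)$, and so is basic. The stalks of $\Hcal_q(G)$ are the groups $H_q(G(\Ocal_{S,s}))$. Since finite groups are rationally acyclic, we get $\Hcal_q(\widetilde G)=\Hcal_q(G)$ and $\Hcal_q(G)=\Hcal_q(G^\circ)_{G/G^\circ}$.
\end{proof}

\subsection{Chern--Weil forms and Chern--Simons functions}\label{subsect:cs}

For $\rho:\Gamma\to G(S)$, the map $\gamma\mapsto d\rho(\gamma)\rho(\gamma)^{-1}$ is a $1$-cocycle with values in $\gfrak\otimes_\CC\Omega^1_S$. If $\Phi\in\CC[\gfrak]^G$ has degree $p$, we also write $\Phi$ for its polarization. The form $\Psi(\Phi)$ is obtained by applying $\Phi$ to the $p$-th cup power of this cocycle.

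Every finite subcomplex of $B\Gamma$ is homotopy equivalent to a compact manifold with boundary. We can therefore describe characteristic forms in terms of families of flat $G$-bundles on such a manifold $M$.

Near a point $s\in S$, a family is isomorphic to $(P,\nabla+a)$. Here $(P,\nabla)$ is the member over $s$, and $a$ is an $\ad(P)$-valued $1$-form on $M$ which depends holomorphically on $S$ and vanishes at $s$. Indeed, let $g_{ij}\in G(\Ocal_{S,s})$ be transition functions and $(\varphi_l)$ a partition of unity. The solutions near $1$ of $\sum_l\varphi_l\log(h_i^{-1}g_{il}g_{il}(s)^{-1})=0$ satisfy $h_i=g_{ij}h_jg_{ij}(s)^{-1}$ and so give such an isomorphism. Two choices differ by a gauge transformation $\exp\xi$ with $\xi(s)=0$, and hence are homotopic.

The form $d_Sa$ represents the above cocycle up to sign, so that
\begin{equation}\label{eqn:psi}
\Psi(\Phi)\,=\,\pm[\Phi(d_Sa,\dots,d_Sa)].
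\end{equation}
This shows again that $\Psi(\Phi)$ is closed.

Now let $G$ be connected and semisimple, so that $H^\pt(\gfrak)=(\wedge^\pt\gfrak^*)^G$. If $v$ is in this algebra and $\nabla_0,\nabla_1$ are flat connections on $P$, then $v(\nabla_1-\nabla_0)$ is a closed form on $M$. Denote its class by $c_v(\nabla_0,\nabla_1)$.

The algebra $H^\pt(\gfrak)$ is generated by the transgressions of invariant polynomials of degree at least $2$. For such a generator $v$, the class $c_v$ is a fixed nonzero multiple of the Chern--Simons class of the pair. It has two standard properties \cite{CherS,CheeS}:
\begin{enumerate}
\item[(a)] $c_v(\nabla_0,\nabla_2)=c_v(\nabla_0,\nabla_1)+c_v(\nabla_1,\nabla_2)$;
\item[(b)] $c_v(\nabla_0,\nabla_1)=0$ if $\nabla_0$ and $\nabla_1$ are joined by a piecewise smooth path of flat connections.
\end{enumerate}

\begin{proposition}
The germs $[v(a)]\in\Ocal_{S,s}\otimes_\CC H^\pt(M,\CC)$ glue, and define an algebra homomorphism $\cs:H^\pt(\gfrak)\to\Fcal^{0,\pt}(G)$.
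\end{proposition}

\begin{proof}
The germ at $s$ is independent of choices by homotopy invariance. It is natural in $M$ and $(S,s)$ and multiplicative in $v$. So it suffices to check the gluing when $v$ is a generator as above.

Let $s'$ be near $s$. Apply (a) to the Lie groups $G(A)$, with $A$ an Artin quotient of $\Ocal_{S,s'}$. This gives $[v(a)]=[v(a-a(s'))]+[v(a(s'))]$ in the stalk at $s'$. The first term on the right is the germ attached to $s'$. The second vanishes by (b), because $s'$ can be joined to $s$ by a piecewise smooth path in $S$.
\end{proof}

\subsection{Rigid classes}

Let $G$ be simply connected and semisimple, with its split $\QQ$-structure. The van Est isomorphism identifies the continuous cohomology $H^\pt_c(G(\CC),\CC)$ with $H^\pt(\gfrak)$. On a flat bundle $(P,\nabla)$, the class corresponding to $v$ is a fixed multiple of $c_v(\overline\nabla,\nabla)$. Here $\overline\nabla$ is the flat connection conjugate to $\nabla$ with respect to a reduction of $P$ to a maximal compact subgroup (see \cite{Du}). By (a) and (b), continuous classes are therefore constant on the connected components of $\Hom(\Gamma,G)$.

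Borel and Yang \cite{BY} proved that for a number field $F$ the restriction map
\[
H^\pt_c(G(F\otimes_\QQ\RR),\CC)\,\longrightarrow\,H^\pt(G(F),\CC)
\]
is an isomorphism; see \cite{BS} for another proof. They state this for almost simple $G$, and our case follows by the K\"unneth formula. So for $F$ totally imaginary, $H^\pt(G(F),\CC)$ is generated by the pull-backs of continuous classes along the embeddings $\sigma:F\to\CC$. Note also that $H^\pt(G(\Qbar),\CC)=\varprojlim_FH^\pt(G(F),\CC)$.

\begin{proposition}
For $u\in H^q(G(\Qbar),\CC)$, the function $\rho\mapsto\rho^*u$ on the $\Qbar$-points of $\Hom(\Gamma,G)$ extends uniquely to a locally constant function $\rig(u)$. This defines an algebra homomorphism $\rig:H^\pt(G(\Qbar),\CC)\to\Fcal^{0,\pt}(G)$.
\end{proposition}

\begin{proof}
The space $\Hom(\Gamma,G)$ comes from a scheme of finite type over $\QQ$. Its connected components are thus defined over $\Qbar$, contain $\Qbar$-points, and are permuted by the Galois group. Let $\rho$ and $\rho'$ be $\Qbar$-points of one component, both defined over a totally imaginary number field $F$. For every $\sigma$, the points $\sigma\rho$ and $\sigma\rho'$ again lie in one component. Hence $\rho^*u=\rho'^*u$ by the above. Naturality and multiplicativity are clear.
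\end{proof}

Passing to the adjoint group changes neither $\Fcal(G)$ nor $H^\pt(G(\Qbar),\CC)$. For a connected reductive group $G$ we define $\cs$ and $\rig$ by pull-back along $G\to\overline G$.

\section{Natural functions on the homology of current groups}\label{sect:current}

In this section tensor products, Hochschild homology and differentials are taken over $\QQ$ unless indicated otherwise. Our reference for Hochschild homology is \cite{Lo}.

\subsection{Saturated algebras}

Let $F$ be a subfield of $\CC$. A \emph{nil $F$-algebra} is a commutative $F$-algebra $A=F\oplus\mfrak_A$, where $\mfrak_A$ is an ideal consisting of nilpotent elements. It is the directed union of its \emph{finite} (that is, finite-dimensional) subalgebras.

An inclusion $B\subset B'$ of finite nil $\QQ$-algebras is \emph{split} if $B$ is a direct summand of the $B$-module $B'$. This is automatic when $B$ is self-injective. We call a nil $F$-algebra $A$ \emph{saturated} if for every split inclusion $B\subset B'$, every homomorphism $B\to A$ extends to $B'$. In that case $\QQ\oplus\mfrak_A$ is saturated as well.

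\begin{lemma}\label{lemma:embed}
Every nil $F$-algebra $A$ embeds in a saturated nil $F$-algebra.
\end{lemma}

\begin{proof}
Given a split inclusion $B\subset B'$ and a map $B\to A$, the algebra $A\otimes_BB'$ is a nil $F$-algebra which has $A$ as a direct summand. The same holds for a finite tensor product over $A$ of such algebras. So $A$ embeds in the tensor product of all of them, one for each isomorphism class of the data. Repeat this countably often and take the union.
\end{proof}

\begin{theorem}\label{thm:acyclic}
If $A$ is a saturated nil $\QQ$-algebra, then $\Tor_j^A(\QQ,\QQ)=0$ and $HH_j(A)=0$ for all $j>0$.
\end{theorem}

The idea is that a Hochschild class which is traced out by a module dies when that module is adjoined to the algebra. The next lemma provides enough modules, by means of local systems on nilmanifolds. Its first step is a familiar argument of Loday--Quillen \cite{LQ} and Goodwillie \cite{Gw}.

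\begin{lemma}\label{lemma:trace}
Let $B$ be a finite nil $\QQ$-algebra and $j\ge1$. There exist a polynomial ring $P=\QQ[y_1,\dots,y_n]$ and a $\ZZ^n$-graded $B\otimes P$-module $N$ with the following properties. It is free of finite rank over $B$ and killed by every $y_v^2$, and for $E=\End_B(N)$ the map $HH_j(P,E)\to HH_j(E)$ is surjective on the part of multidegree $0$.
\end{lemma}

\begin{proof}
Choose $\ell>j$, and put $\MM=M_\ell(B)$ and $\nfrak=M_\ell(\mfrak_B)$. Recall that the generalized trace
\[
\tr(m^0\otimes\dots\otimes m^i)\,=\,\textstyle\sum m^0_{k_0k_1}\otimes m^1_{k_1k_2}\otimes\dots\otimes m^i_{k_ik_0}
\]
induces an isomorphism $HH_\pt(\MM)\cong HH_\pt(B)$.

\emph{Step 1: the map $H_j(\nfrak,\MM)\to HH_j(\MM)$ is onto.} Here $\nfrak$ acts on $\MM$ by commutators and the map is given by antisymmetrization. The complex $B\otimes\mfrak_B^{\otimes\pt}$ computes $HH_\pt(B)$. With matrix units $e_{kl}$, consider for $i<\ell$ the assignment
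\[
b_0\otimes\dots\otimes b_i\,\longmapsto\,b_0e_{01}\otimes b_1e_{12}\wedge\dots\wedge b_ie_{i0}\,\in\,\MM\otimes\wedge^i\nfrak
\]
(for $i=0$ read $b_0e_{00}$). Only cyclically adjacent entries fail to commute. So this is a chain map into the coinvariants for conjugation by permutation matrices. Following it by antisymmetrization and $\tr$ gives the identity, since only one ordering has nonzero trace. Averaging over the permutation matrices now lifts every Hochschild $j$-cycle.

\emph{Step 2: passage to a lattice.} Let $\Gamma$ be a lattice in $\exp\nfrak=1+\nfrak$. The algebras $\QQ\Gamma$ and $U\nfrak$ have the same completion $\widehat U$ at the augmentation ideal. By Pickel \cite{Pi}, for a finite-dimensional nilpotent module such as $\MM$ the natural maps
\[
H_j(\Gamma,\MM)\,\longrightarrow\,\Tor_j^{\widehat U}(\MM,\QQ)\,\longleftarrow\,H_j(\nfrak,\MM)
\]
are isomorphisms. The maps from the two outer groups to $HH_j(\MM)=\Tor_j^{\MM\otimes\MM^{op}}(\MM,\MM)$ are induced by $\gamma\mapsto\gamma\otimes\gamma^{-1}$ and by $x\mapsto x\otimes1-1\otimes x$. Both are restrictions of one homomorphism $\widehat U\to\MM\otimes\MM^{op}$. Hence $H_j(\Gamma,\MM)=HH_j(\QQ\Gamma,\MM)$ also maps onto $HH_j(\MM)$.

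\emph{Step 3: the module.} Let $K$ be a triangulation of the compact nilmanifold $B\Gamma$, with vertices $1,\dots,n$. Trivializing the universal cover over each simplex gives elements $\gamma_{\tau\sigma}\in\Gamma$ for $\tau\supset\sigma$, with $\gamma_{\upsilon\tau}\gamma_{\tau\sigma}=\gamma_{\upsilon\sigma}$. Put $N=\bigoplus_\sigma N_\sigma$, where $\sigma$ runs over the nonempty simplices and $N_\sigma=B^\ell$ has multidegree the indicator vector of $\sigma$. Let $y_v$ map $N_\sigma$ to $N_{\sigma\cup\{v\}}$ by $\gamma_{\sigma\cup\{v\},\sigma}$ if $v\notin\sigma$ and $\sigma\cup\{v\}\in K$, and let it be zero on $N_\sigma$ otherwise. These operators commute and have square zero. We write $y_I=\prod_{v\in I}y_v$.

The barycentric subdivision of $K$ computes $H_\pt(\Gamma,\MM)$ by a complex spanned by the symbols $(m;\sigma_0\supsetneq\dots\supsetneq\sigma_i)$ with $m\in\MM$. Its identification with $HH_\pt(\QQ\Gamma,\MM)$ sends this symbol to
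\[
m\otimes\gamma_{\sigma_0\sigma_1}\otimes\dots\otimes\gamma_{\sigma_{i-1}\sigma_i}.
\]
Let $\widetilde m\in E$ be the endomorphism whose only nonzero block is $m:N_{\sigma_0}\to N_{\sigma_i}$. Sending the symbol instead to
\[
\widetilde m\otimes y_{\sigma_0\setminus\sigma_1}\otimes\dots\otimes y_{\sigma_{i-1}\setminus\sigma_i}
\]
defines a chain map into the multidegree $0$ part of the Hochschild complex of $P$ with coefficients in $E$. The two displayed chains have the same generalized trace. So by Step 2, the multidegree $0$ part of $HH_j(P,E)$ maps onto $HH_j(B)\cong HH_j(E)$.
\end{proof}

\begin{lemma}\label{lemma:kill}
Let $B$ be a finite nil $\QQ$-algebra and $z\in HH_j(B)$ with $j\ge1$. There is a split inclusion $B[s]/(s^2)\subset B'$ such that $sz\in\Omega^1_{B'}\cdot HH_{j-1}(B')$.
\end{lemma}

\begin{proof}
Take $P$, $N$ and $E$ from Lemma \ref{lemma:trace}, and put $N^\vee=\Hom_B(N,B)$ and $W=N\otimes N^\vee$. For $\Lambda=P$ or $E$, the space $W$ is a bimodule over $B\otimes\Lambda$. Computing its Hochschild homology in the two possible orders gives maps
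\[
HH_j(\Lambda,E)\,\xleftarrow{\ \cong\ }\,HH_j(B\otimes\Lambda,W)\,\longrightarrow\,HH_j(B,N^\vee\otimes_\Lambda N)\,\longrightarrow\,HH_j(B),
\]
natural in $\Lambda$. The first is an isomorphism because $N$ is free over $B$, and the last is induced by evaluation. For $\Lambda=E$ all three are isomorphisms, since $N$ is projective over $E$ and $N^\vee\otimes_EN=B$. By Lemma \ref{lemma:trace}, $z$ is therefore the image of a class $c\in HH_j(B\otimes P,W)$ of multidegree $0$.

Put $R=P/(y_1^2,\dots,y_n^2)$. Let $Q=(B\otimes R)u$ be the free module on a generator $u$ of multidegree $(-1,\dots,-1)$, and put $s=y_1\cdots y_nu$. The pairing
\[
x\cdot\phi\,=\,\sum_{I\subset\{1,\dots,n\}}\phi(y_Ix)\,y_{I^c}u\qquad(x\in N,\ \phi\in N^\vee)
\]
is $B\otimes R$-bilinear and preserves multidegrees. Its coefficient of $s$ is $\phi(x)$. It makes
\[
B'\,=\,(B\otimes R)\oplus(N\oplus N^\vee)\oplus Q
\]
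a finite nil $\QQ$-algebra, if we declare $N\cdot N$, $N^\vee\cdot N^\vee$ and $Q\cdot(N\oplus N^\vee\oplus Q)$ to be zero. The subalgebra $B\oplus Bs$ is split: a complement is formed by $N$, $N^\vee$ and the $B$-multiples of the monomials $y_I\ne1$ and $y_Iu\ne s$, and $s$ kills all of these.

The bimodule map $W\to Q\subset B'$ factors through $B'\otimes B'$, and $HH_j(B',B'\otimes B')=0$. So $c$ maps to zero in $HH_j(B')$. On the other hand, its image in
\[
HH_j(B\otimes P,Q)\,=\,\bigoplus_{i\ge0}HH_{j-i}(B)\otimes Ru\otimes\wedge^i\langle dy_1,\dots,dy_n\rangle
\]
has multidegree $0$. The component with $i=0$ thus lies in $HH_j(B)\otimes s$, and by the choice of $c$ it equals $z\otimes s$. The other components are sums of multiples of the $dy_v$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:acyclic}]
Write $\mfrak=\mfrak_A$. The first two steps are Gabber's argument \cite{MS}, with a different auxiliary algebra.

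\emph{Every element of $\mfrak$ is a sum of elements of square zero.} This follows by applying saturation to the inclusion of $\QQ[e]/(e^{n+1})$ in $\QQ[s_1,\dots,s_n]/(s_1^2,\dots,s_n^2)$ given by $e\mapsto\sum s_i$.

\emph{We have $\Omega^1_A=0$.} Let $C$ be the quotient of $\QQ[x,y,z]$ by $yz-x^3$, $zx-y^3$, $xy-z^3$ and all monomials of degree $5$. In $C$, put $s=xyz=x^4=y^4=z^4$. Then $s^2=0$. Moreover $s\neq0$, since the linear form which is $1$ on these four monomials and $0$ on all others kills the relations. From $ds=4x^3dx=4yz\,dx$ and its two analogues we get $ds=d(xyz)=\frac34ds$, so that $ds=0$. Saturation for $\QQ[s]/(s^2)\subset C$ shows that $d$ kills every element of square zero in $A$. Hence $d$ kills $\mfrak$.

\emph{We have $\Tor^A_j(\QQ,\QQ)=0$ for $j>0$.} Let $B\subset A$ be finite, with $\mfrak_B^n=0$. Consider the quotient $B'$ of the extended Rees algebra $B[e,\mfrak_Be^{-1}]$ by $e^n$. This is a finite nil algebra, graded by the powers of $e$, and $B$ is its degree zero part. So $B\subset B'$ is split and the inclusion of $B$ in $A$ extends to $B'$. It follows that $\mfrak_B\subset\mfrak$ factors $B$-linearly as
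\[
\mfrak_B\,\xrightarrow{\ b\mapsto be^{-1}\ }\,\mfrak\,\subset\,A\,\xrightarrow{\ e\ }\,\mfrak .
\]
The map $\Tor_i^A(\mfrak,\QQ)\to\Tor_i^A(A,\QQ)$ is zero for all $i\ge0$, and hence so is $\Tor_i^B(\mfrak_B,\QQ)\to\Tor_i^A(\mfrak,\QQ)$. Taking the limit over $B$ gives $\Tor_{i+1}^A(\QQ,\QQ)=\Tor_i^A(\mfrak,\QQ)=0$.

\emph{Conclusion.} Let $z\in HH_j(A)$ with $j\ge 1$, and let $s\in A$ have square zero. The class $z$ comes from a finite subalgebra $B$, and the map $B[s]/(s^2)\to A$ extends to the algebra $B'$ of Lemma \ref{lemma:kill}. As $\Omega_A^1=0$, we get $sz=0$. Thus $\mfrak\cdot HH_j(A)=0$.

The Hochschild complex of $A$ consists of free $A$-modules and has its degree zero term as a direct summand. Its reduction modulo $\mfrak$ computes $\Tor^A_\pt(\QQ,\QQ)$. If $j>0$ were minimal with $HH_j(A)\ne0$, we would get $HH_j(A)=HH_j(A)\otimes_A\QQ=\Tor_j^A(\QQ,\QQ)=0$, a contradiction.
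\end{proof}

\subsection{Tensor powers of the maximal ideal}

For the rest of this section $F\subset\CC$ is a number field, and we write $A_\CC=A\otimes_F\CC$.

Let $A=F\oplus\mfrak$ be saturated. For a nonempty finite set $I$ put $T_I=\mfrak^{\otimes I}$; this is a module over $F^{\otimes I}$. We view a partition $\pi$ of $I$ as the set of its blocks. Multiplication within the blocks gives a map $\mu_\pi:T_I\to T_\pi$. Let $J_I\subset T_I$ be the common kernel of the $\mu_\pi$ with $|\pi|<|I|$. For $I=\{1,\dots,r\}$ we write $T_r$ and $J_r$, so that $J_1=\mfrak$.

The ring $\Lambda_r=F^{\otimes r}\rtimes\mathfrak S_r$ is semisimple. We may therefore choose $\Lambda_r$-linear projections $T_r\to J_r$, and these determine projections $p_I:T_I\to J_I$ for all $I$. We write $a^{(i)}$ for the element $a$ placed in the $i$-th tensor factor.

\begin{proposition}\label{prop:tensor}
The space $J_r$ is spanned by the elements
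\begin{equation}\label{eqn:span}
(c_1\otimes\dots\otimes c_r)\prod_{i<j}\big(a_{ij}^{(i)}-a_{ij}^{(j)}\big),\qquad c_i,\,a_{ij}\in\mfrak .
\end{equation}
Moreover, the map $(p_\pi\mu_\pi)_\pi:T_I\to\bigoplus_\pi J_\pi$ is bijective, where $\pi$ runs over the partitions of $I$.
\end{proposition}

\begin{proof}
Put $A_0=\QQ\oplus\mfrak$ and $R=A_0^{\otimes I}$. Let $\afrak_i\subset R$ be the ideal generated by the $a^{(i)}$, and $\afrak_{ij}$ the ideal generated by the $a^{(i)}-a^{(j)}$, with $a\in\mfrak$. Then $T_I=\prod_i\afrak_i=\bigcap_i\afrak_i$, and $J_I$ is the intersection of all the $\afrak_i$ and $\afrak_{ij}$. Each of these ideals is idempotent, because $\mfrak/\mfrak^2$ and $\Omega^1_{A_0}$ vanish.

Let $\afrak$ be one of these ideals and $\bfrak$ a sum of some of them. We claim that $\Tor^R_{>0}(R/\bfrak,R/\afrak)=0$.
\begin{itemize}
\item For $\afrak=\afrak_i$ this is $\Tor^{A_0}_{>0}(R/\bfrak,\QQ)$, and the $A_0$-module $R/\bfrak$ is a sum of copies of $A_0$ or of $\QQ$.
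\item For $\afrak=\afrak_{ij}$ it is $HH_{>0}(A_0,R/\bfrak)$, and the bimodule $R/\bfrak$ is a sum of copies of one of $A_0\otimes A_0$, $A_0\otimes\QQ$, $\QQ\otimes A_0$, $A_0$ and $\QQ$.
\end{itemize}
In both cases the claim follows from Theorem \ref{thm:acyclic}.

Consequently the derived tensor product over $R$ of all the two-term complexes $R\to R/\afrak$ agrees with their ordinary tensor product. In degree zero the former has cohomology $\bigotimes\afrak$ and the latter $\bigcap\afrak$. So $J_I$ is the \emph{product} of all the ideals $\afrak$. This is the first assertion.

Let $x\in T_I$ be nonzero, and let $\pi$ have the fewest blocks among the partitions with $\mu_\pi x\ne0$. Then $\mu_\pi x\in J_\pi$, which proves injectivity.

For surjectivity, fix $\pi$ and consider the ideal $T_I\prod\afrak_{ij}$, the product being over the pairs $i,j$ in different blocks of $\pi$. By idempotence and the first assertion, $\mu_\pi$ maps it onto $J_\pi$. It is killed by $\mu_{\pi'}$ unless $\pi'$ refines $\pi$. Surjectivity follows by induction along the refinement order.
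\end{proof}

\begin{lemma}\label{lemma:nat}
Consider maps with values in $\mfrak_A\otimes_F\CC$ which are defined for all saturated nil $F$-algebras $A$ and are natural in $A$.
\begin{enumerate}
\item[(i)] Such a map on $(\mfrak_A)^{\times n}$ which is additive in each variable is $(a_1,\dots,a_n)\mapsto\lambda a_1\cdots a_n$ for a constant $\lambda\in\CC$.
\item[(ii)] Such an additive map on $J_r$ is zero if $r\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Call the map $\vartheta$. For $k\ge2$, embed $R=F[x_1,\dots,x_n]/(x_1^k,\dots,x_n^k)$ in a saturated algebra $A$. Since $R$ is self-injective, it is a direct summand of $A$. Hence $R$ is the equalizer of the two maps $A\to A\otimes_RA$. Embedding $A\otimes_RA$ in a saturated algebra, we find that $f=\vartheta(x_1,\dots,x_n)$ lies in $R_\CC$.

Let $A'$ be saturated and let $a_1,\dots,a_n\in A'$ satisfy $a_i^k=0$. This gives a map $R\to A'$, and $A'$ injects in $A'\otimes_RA$. Embedding the latter in a saturated algebra shows that $\vartheta(a_1,\dots,a_n)=f(a_1,\dots,a_n)$. By additivity, doubling any variable doubles $f$. So $f=\lambda x_1\cdots x_n$, and $\lambda$ is clearly independent of $k$.

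(ii) By (i), the value on \eqref{eqn:span} is $\lambda\prod c_i\prod a_{ij}$ for some $\lambda$. Substitute $a_{12}=ab$ and use
\[
(ab)^{(1)}-(ab)^{(2)}\,=\,a^{(1)}\big(b^{(1)}-b^{(2)}\big)+b^{(2)}\big(a^{(1)}-a^{(2)}\big).
\]
This writes the element as a sum of two elements of the form \eqref{eqn:span} with the same product of entries. That product can be nonzero, so $\lambda=2\lambda$.
\end{proof}

\subsection{The natural functions}

Let $\nfrak$ be a finite-dimensional nilpotent Lie algebra over $\QQ$. A tuple of elements of $\exp\nfrak$ spans a simplex, obtained by repeated coning along translates of one-parameter subgroups. The integral of a rational left-invariant form over it is rational. So integration defines a natural chain map $\nu$ from the bar complex of $\exp\nfrak$ to the Chevalley--Eilenberg complex $C_\pt(\nfrak)$. It is a quasi-isomorphism by Nomizu's theorem \cite{No}, as $\exp\nfrak$ is the directed union of its lattices.

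Suppose the flat bundle defined by a homomorphism $\pi_1(M)\to\exp\nfrak$ is trivialized, with connection form $a$. Then for a Lie algebra cocycle $w$, the class of $\nu^*w$ pulls back to $\pm[w(a)]$.

Let $\hfrak$ be a finite-dimensional Lie algebra over $\QQ$, and let $\Pi$ be a group acting on $\hfrak_F=\hfrak\otimes F$ by $F$-linear automorphisms. For a finite nil $F$-algebra $A$ put
\[
\nfrak_A\,=\,\hfrak\otimes\mfrak_A\,=\,\hfrak_F\otimes_F\mfrak_A,\qquad\Pi_A\,=\,\Pi\ltimes\exp\nfrak_A,
\]
and regard $\nfrak_A$ as a Lie algebra over $\QQ$. Let $\Tcal^q(\Pi,\hfrak)$ be the space of systems of additive maps $H_q(\Pi_A)\to A_\CC$ that are natural in $A$. The cup product makes $\Tcal^\pt(\Pi,\hfrak)$ a module over $H^\pt(\Pi,\CC)$.

The map $\nu$ identifies $H_q(\Pi_A)$ with the hyperhomology $\HH_q(\Pi,C_\pt(\nfrak_A))$. Multiplying the coefficients gives an equivariant chain map $\mu:C_\pt(\nfrak_A)\to C_\pt(\hfrak_F)\otimes_FA$, where $C_\pt(\hfrak_F)$ is the $F$-linear complex. Composition with $\mu$ defines a homomorphism of $H^\pt(\Pi,\CC)$-modules
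\begin{equation}\label{eqn:formula}
\HH^\pt(\Pi,C^\pt(\hfrak_\CC))\,=\,\Hom_F\big(\HH_\pt(\Pi,C_\pt(\hfrak_F)),\CC\big)\,\longrightarrow\,\Tcal^\pt(\Pi,\hfrak).
\end{equation}

\begin{theorem}\label{thm:functions}
The map \eqref{eqn:formula} is an isomorphism.
\end{theorem}

\begin{proof}
Write $C_\pt=C_0\oplus\overline C_\pt$, a direct sum of complexes. Let $\vartheta\in\Tcal^q(\Pi,\hfrak)$. By naturality for $F\to A\to F$, it is the sum of a linear map $H_q(\Pi)\to\CC$ and a natural map
\[
\overline\vartheta\,:\,\HH_q(\Pi,\overline C_\pt(\nfrak_A))\,\longrightarrow\,\mfrak_A\otimes_F\CC .
\]
The first summand corresponds to $C_0$, so only $\overline\vartheta$ needs attention. It extends to all nil $F$-algebras by direct limits. By Lemma \ref{lemma:embed} it is determined by its values on the saturated ones.

Let $A$ be saturated. Let $T_I^{\ge r}\subset T_I$ be the common kernel of the $\mu_\pi$ with $|\pi|<r$. Under the bijection of Proposition \ref{prop:tensor} it corresponds to $\bigoplus_{|\pi|\ge r}J_\pi$. This filtration is natural in $A$, and so is the identification $\gr^rT_I=\bigoplus_{|\pi|=r}J_\pi$, which is given by the $\mu_\pi$.

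The bijection itself depends on the chosen projections. It is, however, linear over $F^{\otimes I}$ and compatible with permutations. It also turns the multiplication of two factors $i,j$ into the projection on the summands for which $i$ and $j$ lie in one block.

Now $\overline C_n(\nfrak_A)$ is the space of skew coinvariants of $\hfrak^{\otimes n}\otimes T_n$. Its differential is built from the bracket of $\hfrak$ and the multiplication of two factors, and $\Pi$ acts through $\End(\hfrak^{\otimes n})\otimes F^{\otimes n}$. So $\overline C_\pt(\nfrak_A)$ inherits a natural filtration, which for each $A$ splits as a filtration of complexes of $\Pi$-modules. Hence $\HH_q(\Pi,\overline C_\pt(\nfrak_A))$ has a natural filtration with quotients $\HH_q(\Pi,\gr^r\overline C_\pt)$. These vanish for $r>q$.

The complex $\gr^r\overline C_\pt$ is made from the $\Lambda_r$-module $J_r$ by an additive construction which commutes with direct limits and does not involve $A$ in any other way. It is thus of the form $J_r\otimes_{\Lambda_r}K^{(r)}_\pt$, with $K^{(r)}_\pt$ independent of $A$. Since $\Lambda_r$ is semisimple,
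\[
\HH_q(\Pi,\gr^r\overline C_\pt)\,=\,J_r\otimes_{\Lambda_r}\HH_q(\Pi,K^{(r)}_\pt).
\]
This is naturally a quotient of a direct sum of copies of $J_r$. By Lemma \ref{lemma:nat}(ii) and descending induction on $r$, the map $\overline\vartheta$ vanishes on the steps $r\ge2$ of the filtration.

So $\overline\vartheta$ factors uniquely through the quotient for $r=1$. That quotient is the map
\[
\mu\,:\,\HH_q(\Pi,\overline C_\pt(\nfrak_A))\,\twoheadrightarrow\,\HH_q(\Pi,\overline C_\pt(\hfrak_F))\otimes_F\mfrak_A .
\]
By Lemma \ref{lemma:nat}(i), the induced map is $w\otimes a\mapsto\lambda(w)a$ for a unique function $\lambda$, and $\lambda$ is necessarily $F$-linear. This proves that \eqref{eqn:formula} is bijective.
\end{proof}

\section{The classification}\label{sect:class}

\subsection{From forms to functions}

Fix $p\ge0$ and a subfield $F\subset\CC$. For a finite nil $F$-algebra $A$, consider the algebras
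\[
A\langle\epsilon\rangle\,=\,A\oplus\bigoplus_{i=1}^p\mfrak_A\epsilon_i\ \subset\ A[\epsilon]\,=\,A\oplus\bigoplus_{i=1}^pA\epsilon_i,\qquad\epsilon_i\epsilon_j=0.
\]
Taking the coefficient of $\epsilon_i$ is a derivation with values in $A$. Contraction with these $p$ derivations gives maps $\partial$ from the $p$-forms over $F$ on either algebra to $A$. A linear substitution $g$ of the $\epsilon_i$ satisfies $\partial\circ g=\det(g)\,\partial$.

\begin{lemma}\label{lemma:detect}
For every finite nil $F$-algebra $A$ there exist another one $A'$ and a homomorphism $f:A\to A'\langle\epsilon\rangle$ such that $\partial\circ f_*:\Omega^p_{A/F}\to A'$ is injective.
\end{lemma}

\begin{proof}
Let $A'$ be the symmetric algebra over $A$ of $(\Omega^1_{A/F})^{\oplus p}$, truncated above degree $p$. Let $d_i:A\to A'$ be the universal derivation into the $i$-th summand, and put $f(a)=a+\sum_i(d_ia)\epsilon_i$. Then $\partial f_*$ is the antisymmetrization map from $\Omega^p_{A/F}$ to the $p$-th tensor power over $A$ of $\Omega^1_{A/F}$. In characteristic zero this is injective.
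\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Take $F=\CC$ and put $\gfrak_A=\gfrak\otimes_\CC A$. Then $G(A[\epsilon])=G(A)\ltimes\bigoplus_i\gfrak_A\epsilon_i$. By Lemma \ref{lemma:detect}, a form $\theta\in\Fcal^{p,q}(G)$ is determined by the maps
\[
\partial\theta\,:\,H_q(G(A[\epsilon]))\,\longrightarrow\,A .
\]
Let $(\QQ^\times)^p$ act by rescaling the $\epsilon_i$. Then $\partial\theta$ transforms by the character $t_1\cdots t_p$. The $E^2$-term of the Hochschild--Serre spectral sequence is the sum of the spaces
\[
H_a\big(G(A),\,\wedge_\QQ^{i_1}\gfrak_A\otimes_\QQ\dots\otimes_\QQ\wedge_\QQ^{i_p}\gfrak_A\big),
\]
on which the action is by $t_1^{i_1}\cdots t_p^{i_p}$. If $q<p$, the character $t_1\cdots t_p$ does not occur in total degree $q$, and so $\theta=0$.

If $q=p$, it occurs only for $a=0$. Then $\theta$ is determined by the values $\beta_A(\xi_1,\dots,\xi_p)$ of $\partial\theta$ on the classes $\xi_1\epsilon_1\wedge\dots\wedge\xi_p\epsilon_p$, with $\xi_i\in\gfrak_A$. The function $\beta_A$ is additive in each variable. The substitutions $\epsilon_i\mapsto b\epsilon_i$ with $b\in A$ show that it is $A$-multilinear, so by naturality it is determined by $\beta_\CC$. Permuting the $\epsilon_i$ shows that $\beta_\CC$ is symmetric, and conjugation shows that it is $G$-invariant.

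Thus $\theta\mapsto\beta_\CC$ embeds $\Fcal^{p,p}(G)$ in $(\sym^p\gfrak^*)^G$. The cocycle which defines $\Psi$ takes $\xi\epsilon_i$ to $\xi\,d\epsilon_i$ for $\xi\in\gfrak$. So this embedding sends $\Psi(\Phi)$ to $\pm p!\,\Phi$, and the assertion follows.
\end{proof}

\subsection{Semisimple groups}

Let $G$ be simply connected and semisimple, with its split $\QQ$-structure, and let $F\subset\CC$ be a number field. Denote by $\Fcal_F^{p,q}$ the space of systems of additive maps
\[
H_q(G(A))\,\longrightarrow\,\Omega^p_{A/F}\otimes_F\CC
\]
that are natural in the finite nil $F$-algebra $A$. The projection $G(A)\to G(F)$ makes $\Fcal^{p,\pt}_F$ a module over $H^\pt(G(F),\CC)$. A characteristic form defines an element of $\Fcal^{p,\pt}_F$, and multiplication by $\rig(u)$ becomes multiplication by $u|_{G(F)}$.

Let $\omega_1,\dots,\omega_m$ be the products $\cs(v)\Psi(\Phi)$, where $v$ runs over a homogeneous basis of $H^\pt(\gfrak)$ and $\Phi$ over a basis of $(\sym^p\gfrak^*)^G$.

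\begin{proposition}\label{prop:free}
The $H^\pt(G(F),\CC)$-module $\Fcal_F^{p,\pt}$ is free with basis $\omega_1,\dots,\omega_m$.
\end{proposition}

\begin{proof}
Put $\Pi=G(F)$ and $\hfrak=\gfrak_\QQ\ltimes\bigoplus_{i=1}^p\gfrak_\QQ\epsilon_i$, so that $G(A\langle\epsilon\rangle)=\Pi_A$. By Lemma \ref{lemma:detect}, $\theta\mapsto\partial\theta$ is an injective module homomorphism from $\Fcal^{p,\pt}_F$ to $\Tcal^\pt(\Pi,\hfrak)$. Its image lies in the submodule $\Tcal^{\det}$ of elements that transform under $\GL_p(\QQ)$ by the determinant. It suffices to show that the $\partial\omega_i$ form a basis of $\Tcal^{\det}$.

The part of $C^\pt(\hfrak_\CC)$ that transforms by the determinant is $C^{\pt-p}(\gfrak,\sym^p\gfrak^*)$. As $G$ is semisimple, this complex is equivariantly quasi-isomorphic to its subspace
\[
Y\,=\,(\wedge^{\pt-p}\gfrak^*)^G\otimes_\CC(\sym^p\gfrak^*)^G,
\]
on which both the differential and the action of $G$ are trivial. Theorem \ref{thm:functions} therefore gives $\Tcal^{\det}\cong H^\pt(\Pi,\CC)\otimes_\CC Y$. By the same theorem for the trivial group, reduction modulo $H^{>0}(\Pi,\CC)$ is restriction to $\exp\nfrak_A\subset\Pi_A$. So we need only check that the restrictions of the $\partial\omega_i$ form a basis of $Y$.

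A homomorphism $\pi_1(M)\to\exp\nfrak_A$ gives a trivial bundle on $M$ with a flat connection form $a=a_0+\sum_ia_i\epsilon_i$, whose coefficients lie in $\mfrak_A\otimes_F\CC$. By \eqref{eqn:psi} and the definition of $\cs$, the class $\partial(\cs(v)\Psi(\Phi))$ is represented by
\[
\pm p!\,v(a_0)\wedge\Phi(a_1,\dots,a_p).
\]
Up to a nonzero constant that depends only on the degrees, this is the cocycle $v\otimes\Phi\in Y$ evaluated on $a$. So the restriction of $\partial(\cs(v)\Psi(\Phi))$ is a nonzero multiple of $v\otimes\Phi$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) for $G$ simply connected and semisimple]
Let $\theta\in\Fcal^{p,q}(G)$. By Proposition \ref{prop:free}, its image in $\Fcal_F^{p,q}$ is $\sum_iu_{i,F}\,\omega_i$ for unique classes $u_{i,F}\in H^\pt(G(F),\CC)$. If $F\subset F'$, then $A$ and $A\otimes_FF'$ have the same complexification. So uniqueness shows that $u_{i,F'}$ restricts to $u_{i,F}$, and we obtain classes $u_i\in H^\pt(G(\Qbar),\CC)$. The difference $\theta-\sum_i\rig(u_i)\omega_i$ vanishes on every infinitesimal neighborhood of every $\Qbar$-point of every $\Hom(\Gamma,G)$. Hence its germs at these points are zero.

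Let $X$ be an affine scheme of finite type over $\Qbar$ and $\mathcal E$ a coherent sheaf on $X$. A holomorphic section of $\mathcal E^{an}$ whose germs at all $\Qbar$-points vanish is zero. Indeed, $\mathcal E$ has a finite filtration with quotients $\Ocal_Z$ for integral subschemes $Z$, and for these the assertion holds because $Z^{an}$ is reduced and has $Z(\Qbar)$ as a dense subset.

Applying this to $\Omega^p$ on $\Hom(\Gamma,G)$ gives $\theta=\sum_i\rig(u_i)\omega_i$. The $u_i$ are unique, because their restrictions to every $G(F)$ are.
\end{proof}

\subsection{Reductive groups}

It remains to account for the center.

\begin{lemma}\label{lemma:torus}
For any complex Lie group $G$, the algebra $\Fcal(G\times\CC^\times)$ is the polynomial ring $\Fcal(G)[\psi]$. Here $\psi$ is the form of type $(1,1)$ that $\Psi$ attaches to the coordinate on the Lie algebra of $\CC^\times$.
\end{lemma}

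\begin{proof}
Let $\theta\in\Fcal^{p,q}(G\times\CC^\times)$ and $\alpha\in H_{q-k}(G(S))$. On $S\times(\CC^\times)^k$, with coordinates $t_1,\dots,t_k$ on the second factor, consider the $p$-form $\theta(\alpha\times t_1\wedge\dots\wedge t_k)$. The substitution $t_i\mapsto t_i^2$ doubles the homology class, and hence doubles this form. Comparing Laurent coefficients, we see that the form equals
\[
\theta_k(\alpha)\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_k}{t_k}
\]
for a unique $(p-k)$-form $\theta_k(\alpha)$ on $S$. This defines $\theta_k\in\Fcal^{p-k,q-k}(G)$.

The rational homology of an abelian group is its exterior algebra. So by the K\"unneth formula and naturality, the $\theta_k$ determine $\theta$. For $\theta=\eta\psi^l$ with $\eta\in\Fcal(G)$, we have $\theta_l=\pm l!\,\eta$, and $\theta_k=0$ for $k\ne l$. The lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
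A connected reductive group is the quotient by a finite central subgroup of the product of a simply connected semisimple group and a torus. So (ii) follows from the case just treated and Lemmas \ref{lemma:formal} and \ref{lemma:torus}.

In (iii), only closedness is not contained in Lemma \ref{lemma:formal}, and for this we may assume that $G$ is connected. The forms $\Psi(\Phi)$ and $\rig(u)$ are closed. The form $d\cs(v)$ comes from $\Fcal^{1,\pt}(\overline G)$. That space is zero by (ii), because $\overline\gfrak$ has no nonzero invariant linear form.
\end{proof}

\begin{remark}
Parts (ii) and (iii) do not hold as stated without reductivity. For the additive group $G=\CC$, the tautological function on $\Hom(\Gamma,\CC)=H^1(\Gamma,\CC)$ is a characteristic form of type $(0,1)$ which is not closed. We have not determined $\Fcal^{p,q}(G)$ for $p<q$ when $G$ is not reductive.
\end{remark}

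\end{document}
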